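\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mult}{mult}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\G}{K_0'}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
We sharpen the degree formula for the Euler characteristic over a field of characteristic $p$ and degree of imperfection $r$. The $p$-primary part of the Todd number, which is exponential in the dimension $d$, is replaced by an explicit power of $p$ growing like $d^r$ when $r$ is finite. This power is the smallest possible over every finitely generated field. The varieties may have arbitrary singularities.
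\end{abstract}

\title[An optimal degree formula for the Euler characteristic]{An optimal degree formula for the Euler characteristic in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Consider a rational map $f \colon Y \dashrightarrow X$ between smooth connected projective varieties of dimension $d\geq 1$ over a field $k$, and let $n_X$ be the index of $X$. The degree formula for the Euler characteristic is the congruence
\begin{equation}
\label{eq:old}
\tau_{d-1} \cdot \big(\chi(\Oc_Y)- \deg f \cdot \chi(\Oc_X)\big) \equiv 0 \pmod{n_X},
\end{equation}
where $\tau_n=\prod_{\ell \text{ prime}} \ell^{[n/(\ell-1)]}$ is the $n$-th Todd number. It was proved by Zainoulline \cite{Zai} under restrictions on the characteristic, and by Haution \cite{Deg} over every field. Any factor removed from the multiplier $\tau_{d-1}$ makes the formula stronger.\\

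Assume that $k$ has characteristic $p>0$. Two results complete \eqref{eq:old} in this case.
\begin{enumerate}[(a)]
\item \label{it:rost} If $k$ is perfect, the $p$-primary part of $n_X$ divides $\chi(\Oc_X)$, by a result of Rost \cite[Corollary~1]{Rost}. The power of $p$ in $\tau_{d-1}$ is then superfluous.
\item \label{it:sing} By \cite[Theorems~3.2 and~4.2]{Int}, the variety $X$ may be singular, provided that one works at a prime $\ell\neq p$, or that $d \leq p(p-1)$. The remaining case is the object of a conjecture on the Chern character made in \cite{Int}; see also \cite[Section~4]{Kol}.
\end{enumerate}
More recently, Steenrod operations modulo $p$ became available in characteristic $p$ \cite{Pri,AE,BH}, and Primozic used them to prove Rost's degree formula for smooth varieties over any field. The constants in that formula, like those in \eqref{it:sing}, do not depend on $k$.\\

In this article we determine how the multiplier depends on the degree of imperfection of $k$. This is the element $r \in \Nn\cup\{\infty\}$ such that $[k:k^p]=p^r$. Put
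\[
\nu_r(n)=\max\Big\{\sum_{j=1}^r a_j \;\Big|\; a_j \in \Nn,\ \sum_{j=1}^r (p^{a_j}-1) \leq n\Big\}, \qquad \tau_{n,r}=p^{\nu_r(n)} \prod_{\ell \neq p} \ell^{[n/(\ell-1)]}.
\]
We prove that
\begin{equation}
\label{eq:new}
\tau_{d-1,r} \cdot \big(\chi(\Oc_Y)- \deg f \cdot \chi(\Oc_X)\big) \equiv 0 \pmod{n_X}
\end{equation}
for all complete integral varieties $X$ and $Y$ of dimension $d$, as soon as $f$ is a morphism or $Y$ is regular. We also prove a version for correspondences, with no assumption on the singularities (Theorem~\ref{th:chi}). The multiplier is optimal, already for smooth projective varieties (Theorem~\ref{th:opt}). The exponent $\nu_r(d-1)$ cannot be lowered over any finitely generated field, and for each $r$ there is a field over which no factor of $\tau_{d-1,r}$ can be removed.

The extreme cases $r=0$ and $r=\infty$ give back the constants of \eqref{it:rost} and \eqref{eq:old}. In between, $\tau_{n,r}$ is a proper divisor of $\tau_n$ for all $n \geq (r+1)(p-1)$, and $p^{\nu_r(n)} \leq (1+n/r)^r$. For instance, for varieties of dimension $15$ over $\Ff_2(t)$, the factor $2^{14}$ of $\tau_{14}$ becomes $2^3$. The same method gives the optimal denominators at $p$ for every component of the homological Chern character, which refines the statement conjectured in \cite{Int} (Proposition~\ref{prop:ch}).\\

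The main new ingredient is Theorem~\ref{th:main}, which describes push-forwards in $K$-theory along purely inseparable morphisms. Its proof rests on a study of the degenerations of a generic $p$-basis, and uses neither resolution of singularities nor motivic homotopy theory. For the Frobenius morphism we obtain a decomposition modelled on Atiyah's decomposition of Adams operations \cite{Ati}, whose algebraic version was established in \cite{Red} assuming a form of resolution of singularities. The idea of comparing Euler characteristic and index by means of the Frobenius morphism is taken from \cite{Rost}, and the induction in Proposition~\ref{prop:lambda} is patterned on the proof of \cite[Theorem~3.2]{Int}. At the primes $\ell\neq p$, we simply quote \cite{Int}.

\section{Notations}
\subsection{Varieties}
Throughout, $k$ is a field of characteristic $p>0$ and degree of imperfection $r$. By a \emph{variety} we mean a separated $k$-scheme of finite type. The dimension $\dim x$ of a point $x$ of a variety is that of its closure. If $r$ is finite, then
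\begin{equation}
\label{eq:prank}
[k(x):k(x)^p]=p^{r+\dim x}.
\end{equation}
If $k$ is finitely generated, then $r$ is its transcendence degree over $\Ff_p$. We write $\Aa(W)$ for the affine space attached to a finite-dimensional vector space $W$, and $[\alpha]$ for the integral part of a rational number $\alpha$.

\subsection{Topological filtration}
\label{sect:filt}
The Grothendieck group of coherent sheaves on a variety $X$ is denoted by $\G(X)$. For $j \in \Zz$, the classes of sheaves whose support has dimension $\leq j$ generate a subgroup $\G(X)_{(j)}$. This subgroup is also generated by the classes $[\Oc_Z]$ of integral closed subschemes of dimension $\leq j$. Proper push-forwards respect the filtration. If $X$ is integral of dimension $d$, then $\G(X)_{(d-1)}$ is the kernel of the generic rank $\G(X) \to \Zz$.

By Chow's lemma and induction on $j$, the group $\G(X)_{(j)}$ is generated by the elements $g_*[\Oc_Z]$, where $g \colon Z \to X$ is proper and $Z$ is a quasi-projective integral variety of dimension $\leq j$.

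\subsection{Homotopy invariance}
Let $q \colon V \to X$ be a vector bundle of rank $N$. The map $q^* \colon \G(X) \to \G(V)$ is bijective \cite[\S7, Proposition~4.1]{Qui}, and for all $j \in \Zz$
\begin{equation}
\label{eq:homotopy}
q^*\big(\G(X)_{(j)}\big)=\G(V)_{(j+N)}.
\end{equation}
This equality follows by induction on $j$ from the surjectivity of the maps
\[
\CH_j(X) \xrightarrow{q^*} \CH_{j+N}(V) \to \G(V)_{(j+N)}/\G(V)_{(j+N-1)},
\]
for which see \cite[Proposition~1.9 and Example~15.1.5]{Ful}.

\subsection{Euler characteristic and index}
When $X$ is a non-empty complete variety, $\chi \colon \G(X) \to \Zz$ denotes the push-forward to $\Spec k$. The \emph{index} $n_X$ is the positive generator of the subgroup $\chi(\G(X)_{(0)})$, which consists of the degrees of zero-cycles. If there is a morphism $Y \to X$, then $n_X \mid n_Y$.

\subsection{Morphisms of height one}
A finite morphism $\pi \colon Y \to X$ has \emph{height $\leq 1$} if the $p$-th power of each local section of $\pi_*\Oc_Y$ lies in the image of $\Oc_X$. Such a morphism is injective. The property is preserved by base change, and by restriction to a closed subscheme of $Y$. If $L/K$ is a finite field extension such that $L^p \subset K$, we put $\delta(L/K)=\log_p[L:K] \in \Nn$. For $y \in Y$ we put
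\[
\delta(y)=\delta\big(k(y)/k(\pi(y))\big).
\]

\subsection{Frobenius morphism}
Assume that $r$ is finite. The absolute Frobenius morphism $F \colon X \to X$ of a variety is then finite, of height $\leq 1$. It becomes a morphism of varieties once its source is given the appropriate $k$-structure; this change does not affect the filtered group $\G(X)$. If $X$ is complete, then
\begin{equation}
\label{eq:chiF}
\chi \circ F_*=p^r\cdot \chi.
\end{equation}
Indeed $H^i(X,F_*\Fc)$ is the vector space obtained from $H^i(X,\Fc)$ by restriction of scalars along the Frobenius endomorphism of $k$.

\section{Purely inseparable morphisms and $K$-theory}
In this section we write
\[
c=\frac{p}{p-1}.
\]

The first three lemmas concern a field $K$ of characteristic $p$, and a finite extension $L/K$ such that $L^p \subset K$. Let $E/K$ be any field extension. The $p$-th power of each element of $E \otimes_K L$ belongs to $E$. Thus $E \otimes_K L$ is an artinian local ring, and the elements of its maximal ideal have vanishing $p$-th power. We denote its residue field by $EL$.

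\begin{lemma}
\label{lemm:drop}
Let $E$ be the residue field at a point $w$ of codimension $n$ of an affine space over $K$. Then $\delta(EL/E) \geq \delta(L/K)-n$.
\end{lemma}
\begin{proof}
The affine space over $L$ has a unique point above $w$. Its local ring is regular of dimension $n$, and $E \otimes_K L$ is a quotient of it. The maximal ideal of $E \otimes_K L$ is therefore generated by $n$ elements. Their $p$-th powers vanish, so that $E \otimes_K L$ has length $\leq p^n$. Hence $[L:K]=\dim_E(E\otimes_K L) \leq p^n\cdot[EL:E]$.
\end{proof}

Let now $W$ be a finite-dimensional $K$-vector space, equipped with a surjective $K$-linear map $W \to L$. A point $w$ of $\Aa(W^s)$ with residue field $E$ determines $s$ vectors in $E \otimes_K W$. Their images in $EL$ will be called the \emph{values} of $w$.

\begin{lemma}
\label{lemm:one}
Let $M$ be a field such that $K \subset M \subsetneq L$. Let $w$ be a point of codimension $n$ of $\Aa(W)$, with residue field $E$ and value $f$. Then
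\[
\delta(EM(f)/E) \geq \delta(M/K)+1-cn.
\]
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lemm:drop} to $M/K$, we get
\[
\delta(EM(f)/E) \geq \delta(EM/E) \geq \delta(M/K)-n.
\]
Since $c \geq 1$, we are done if one of these inequalities is strict. Assume that both are equalities. Then $f \in EM$, and Lemma~\ref{lemm:drop} for $L/K$ yields
\[
\delta(EL/EM) =\delta(EL/E)-\delta(EM/E) \geq \delta(L/M).
\]
So the surjection $EM \otimes_M L \to EL$ is bijective.

Consider the surjective $M$-linear map $\varphi \colon M \otimes_K W \to L/M$, whose target is the quotient vector space. The point $w'$ of $\Aa(M \otimes_K W)$ above $w$ has codimension $n$ and residue field $EM$. The image under $\id_{EM}\otimes\varphi$ of the corresponding vector is the class of $f$ in
\[
EM \otimes_M (L/M)=EL/EM,
\]
which is zero. Thus $w'$ lies in $\Aa(\ker \varphi)$, and $n \geq [L:M]-1 \geq p-1$. It follows that $cn \geq n+1$, which proves the lemma.
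\end{proof}

\begin{lemma}
\label{lemm:generic}
Let $w$ be a point of codimension $n$ of $\Aa(W^s)$, with residue field $E$ and values $f_1,\ldots,f_s$. Then
\[
\delta(E(f_1,\ldots,f_s)/E) \geq \min\big(s,\delta(L/K)\big)-cn.
\]
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Let $w_0$ be the image of $w$ under the projection onto the first $s-1$ factors, $n_0$ its codimension, and $E_0$ its residue field. Put $L_0=E_0L$ and $M_0=E_0(f_1,\ldots,f_{s-1}) \subset L_0$.

If $M_0=L_0$, then $E(f_1,\ldots,f_s)=EL$, and Lemma~\ref{lemm:drop} suffices.

Otherwise, we view $w$ as a point of codimension $n-n_0$ in the fiber $\Aa(E_0 \otimes_K W)$ over $w_0$. Its value for the surjection $E_0 \otimes_K W \to L_0$ is $f_s$. Lemma~\ref{lemm:one}, applied to the fields $E_0 \subset M_0 \subsetneq L_0$, and the induction hypothesis give
\begin{align*}
\delta(E(f_1,\ldots,f_s)/E) &\geq \delta(M_0/E_0)+1-c(n-n_0)\\
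&\geq \min\big(s-1,\delta(L/K)\big)+1-cn. \qedhere
\end{align*}
\end{proof}

\begin{definition}
Let $X$ be a variety and $a \in \Qq$. We let $\Phi_a(X)$ be the sum of the subgroups $p^m \cdot \G(X)_{(j)}$ of $\G(X)$, over all integers $m,j$ such that $m \geq \max(0,a+cj)$.
\end{definition}

These subgroups are respected by proper push-forwards. If $q\colon V \to X$ is a vector bundle of rank $N$, then by \eqref{eq:homotopy}
\begin{equation}
\label{eq:Phi}
q^*\Phi_a(X)=\Phi_{a-cN}(V).
\end{equation}

\begin{theorem}
\label{th:main}
Let $X$ be a quasi-projective variety, $\pi \colon Y \to X$ a finite morphism of height $\leq 1$, and $a\in \Qq$. Assume that
\begin{equation}
\label{eq:hyp}
\delta(y) \geq a+c\cdot\dim y \quad \text{for all } y \in Y.
\end{equation}
Then $\pi_*\G(Y) \subset \Phi_a(X)$.
\end{theorem}
\begin{proof}
We prove by induction on $b \in \Nn$ that the statement holds for all data $(X,Y,\pi,a)$ such that $a+c\cdot\dim Y \leq b$. When $b=0$, we have $\pi_*\G(Y) \subset \G(X)_{(\dim Y)} \subset \Phi_a(X)$.

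Let $b\geq 1$. The group $\G(Y)$ is generated by the classes of integral closed subschemes. Replacing $Y$ by one of them and $X$ by its image, we may assume that $X$ and $Y$ are integral and that $\pi$ is bijective, and it suffices to prove that $\pi_*[\Oc_Y] \in \Phi_a(X)$. Let $d=\dim X$, and let $p^s$ be the degree of $\pi$. By \eqref{eq:hyp} we have
\begin{equation}
\label{eq:s}
s \geq a+cd.
\end{equation}

Since $X$ is quasi-projective, there is a surjection $\Ec \to \pi_*\Oc_Y$ with $\Ec$ locally free of finite rank. Let $q \colon V \to X$ be the vector bundle whose sheaf of sections is $\Ec^{\oplus s}$, and $N$ its rank. The variety $V$ is integral and quasi-projective. Let $\pi_V \colon Y_V \to V$ be the base change of $\pi$. The tautological section of $q^*\Ec^{\oplus s}$ gives $s$ global sections $f_1,\ldots,f_s$ of $q^*\pi_*\Oc_Y=(\pi_V)_*\Oc_{Y_V}$. The map $\Oc_V \to (\pi_V)_*\Oc_{Y_V}$ is injective and $\pi_V$ has height $\leq 1$, so each $g_j=f_j^p$ is a global function on $V$. Define
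\[
Y'=\Spec_V \big(\Oc_V[T_1,\ldots,T_s]/(T_1^p-g_1,\ldots,T_s^p-g_s)\big).
\]
Sending $T_j$ to $f_j$, we factor $\pi_V$ as
\[
Y_V \xrightarrow{u} Y' \xrightarrow{\pi'} V.
\]
The morphism $\pi'$ is a finite homeomorphism of height $\leq 1$, and $\pi'_*[\Oc_{Y'}]=p^s\cdot[\Oc_V]$.

We claim that $\pi'$ satisfies \eqref{eq:hyp} with $a$ replaced by $a'=a-cN$. Let $y' \in Y'$. Put $w=\pi'(y')$ and $x=q(w)$, and let $y$ be the point of $Y$ above $x$. Write $K=k(x)$, $L=k(y)$, $E=k(w)$ and $W=\Ec \otimes k(x)$. We have a surjection $W \to L$, and $w$ is a point of $q^{-1}(x)=\Aa(W^s)$, of codimension $n$ say. The values of $w$ are $p$-th roots of $g_1(w),\ldots,g_s(w)$, so they generate the field $k(y')$ over $E$. By Lemma~\ref{lemm:generic},
\begin{equation}
\label{eq:delta}
\delta(y') \geq \min(s,\delta(y))-cn.
\end{equation}
Both $s$ and $\delta(y)$ are at least $a+c\cdot\dim x$, by \eqref{eq:s} and \eqref{eq:hyp}. As $\dim y'=\dim x+N-n$, we obtain $\delta(y') \geq a'+c\cdot\dim y'$, as claimed.

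When $y'$ is the generic point of $Y'$, the inequality \eqref{eq:delta} reads $\delta(y') \geq s$. The generic fiber of $\pi'$, having degree $p^s$, is thus the spectrum of a field. The generic fiber of $\pi_V$ has the same degree, so that $u$ induces an isomorphism between these fibers. Therefore the kernel and cokernel of $\Oc_{Y'} \to u_*\Oc_{Y_V}$ are coherent sheaves on a closed subscheme $Y'' \subset Y'$ of dimension $\leq d+N-1$. We have
\[
a'+c\cdot(d+N-1) = a+cd-c \leq b-1.
\]
The induction hypothesis applies to $Y'' \to V$ and $a'$, and shows that
\[
(\pi_V)_*[\Oc_{Y_V}]-p^s\cdot[\Oc_V]=\pi'_*\big(u_*[\Oc_{Y_V}]-[\Oc_{Y'}]\big) \in \Phi_{a'}(V).
\]
Moreover $p^s\cdot[\Oc_V] \in \Phi_{a'}(V)$, because $s \geq a'+c\cdot(d+N)$ by \eqref{eq:s}. Hence the element $q^*\pi_*[\Oc_Y]=(\pi_V)_*[\Oc_{Y_V}]$ belongs to $\Phi_{a'}(V)$. We conclude using \eqref{eq:Phi} and the injectivity of $q^*$.
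\end{proof}

\begin{corollary}
\label{cor:frob}
Assume that $r$ is finite. Let $X$ be a quasi-projective variety, $d \geq 1$ an integer, and $x \in \G(X)_{(d)}$. Then there are elements $x_j \in \G(X)_{(j)}$ such that
\[
F_*x=p^{r+d}\cdot x+\sum_{j=0}^{d-1} p^{m_j}\cdot x_j, \quad \text{where } m_j=\max\Big(0,\ r+j-\Big[\frac{d-j}{p-1}\Big]\Big).
\]
\end{corollary}
\begin{proof}
We may assume that $X$ is integral of dimension $\leq d$, and that $x=[\Oc_X]$. Put $a=r-d/(p-1)$. By \eqref{eq:prank}, the morphism $F$ satisfies $\delta(y)=r+\dim y \geq a+c\cdot\dim y$ for all $y \in X$. The least integer $\geq \max(0,a+cj)$ is $m_j$, and $m_d=r+d$. So Theorem~\ref{th:main} gives
\[
F_*x=p^{r+d}\cdot x_d+\sum_{j=0}^{d-1} p^{m_j}\cdot x_j, \quad \text{with } x_j \in \G(X)_{(j)}.
\]
Now $x_d-x \in \G(X)_{(d-1)}$. This is clear if $\dim X<d$, and follows otherwise from the fact that $F_*x$ has generic rank $p^{r+d}$. Since $m_{d-1} \leq r+d$, the difference $p^{r+d}\cdot(x_d-x)$ can be absorbed in the term of index $d-1$.
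\end{proof}

\section{The Euler characteristic}
For $n \in \Nn$ and $R \in \Nn \cup \{\infty\}$, we use the integers $\nu_R(n)$ and $\tau_{n,R}$ defined in the introduction. They are non-decreasing in $n$ and in $R$. We have $\nu_0(n)=0$. Since $p^a-1 \geq a(p-1)$, with equality for $a \in \{0,1\}$, we have $\nu_\infty(n)=[n/(p-1)]$. Thus $\tau_{n,R}$ divides $\tau_{n,\infty}=\tau_n$.

\begin{lemma}
\label{lemm:nu}
For all $R,e,n \in \Nn$ with $e \leq n$, we have
\[
\nu_R(n) \geq \nu_R(e)+\min\Big(R,\ \Big[\frac{n-e}{p-1}\Big]-e\Big).
\]
\end{lemma}
\begin{proof}
Let $b$ be the minimum on the right-hand side. We may assume that $b>0$. Choose $a_1,\ldots,a_R$ with sum $\nu_R(e)$ such that $\sum_j (p^{a_j}-1) \leq e$. Adding one to each of $a_1,\ldots,a_b$ increases $\sum_j (p^{a_j}-1)$ by
\[
(p-1)\cdot\sum_{j=1}^b p^{a_j} \leq (p-1)\cdot(b+e) \leq n-e. \qedhere
\]
\end{proof}

\begin{proposition}
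\label{prop:lambda}
Assume that $r$ is finite. Let $X$ be a quasi-projective variety, and $i \in \Nn$. Let $\lambda$ be a group homomorphism from $\G(X)$ to a $\Qq$-vector space, and $A$ a $\Zz_{(p)}$-submodule of this space. Assume that
\[
\lambda \circ F_*=p^{r+i}\cdot\lambda, \qquad \lambda(\G(X)_{(i-1)})=0, \qquad \lambda(\G(X)_{(i)}) \subset A.
\]
Then $p^{\nu_{r+i}(n)}\cdot\lambda(\G(X)_{(i+n)}) \subset A$ for all $n \in \Nn$.
\end{proposition}
\begin{proof}
Put $R=r+i$. We use induction on $n$, the case $n=0$ being an assumption. Let $n\geq 1$ and $x \in \G(X)_{(i+n)}$. Applying $\lambda$ to the formula of Corollary~\ref{cor:frob} with $d=i+n$, we get
\[
(1-p^n)\cdot\lambda(x)=\sum_{e=0}^{n-1} p^{m_{i+e}-R}\cdot\lambda(x_{i+e}).
\]
By induction $\lambda(x_{i+e}) \in p^{-\nu_R(e)}A$. On the other hand, by Lemma~\ref{lemm:nu},
\[
R-m_{i+e}=\min\Big(R,\ \Big[\frac{n-e}{p-1}\Big]-e\Big) \leq \nu_R(n)-\nu_R(e).
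\]
Each term of the sum therefore lies in $p^{-\nu_R(n)}A$, and $1-p^n$ is a unit of $\Zz_{(p)}$.
\end{proof}

For the other primes we need the homological Chern character $\ch_i \colon \G(X) \to \CH_i(X)_{\Qq}$ of \cite[Theorem~18.3]{Ful}, and the following consequence of Gabber's theorem on alterations.

\begin{lemma}[{\cite[Theorem~4.2]{Int}}]
\label{lemm:ell}
Let $X$ be a quasi-projective variety, $\ell\neq p$ a prime, $0 \leq i \leq d$ integers, and $x \in \G(X)_{(d)}$. Then $\ell^{[(d-i)/(\ell-1)]}\cdot\ch_i(x)$ lies in the image of $\CH_i(X)\otimes \Zz_{(\ell)}$.
\end{lemma}

\begin{theorem}
\label{th:index}
Let $X$ be a non-empty complete variety, $d \in \Nn$, and $x \in \G(X)_{(d)}$. Then $n_X$ divides $\tau_{d,r}\cdot\chi(x)$.
\end{theorem}
\begin{proof}
By \S\ref{sect:filt}, we may assume that $X$ is projective of dimension $\leq d$, and that $x=[\Oc_X]$. We check the divisibility at each prime. At $\ell \neq p$, it follows from Lemma~\ref{lemm:ell}, since $\chi(x)$ is the degree of $\ch_0(x)$.

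Consider the prime $p$. If $r$ is finite, we apply Proposition~\ref{prop:lambda} with $i=0$, $\lambda=\chi$ and $A=n_X\Zz_{(p)} \subset \Qq$, which is possible by \eqref{eq:chiF}. If $r=\infty$, we descend $X$ to a projective variety $X_0$ over a finitely generated subfield of $k$. This subfield has a finite degree of imperfection $r_0$. We conclude from the previous case, because $\chi(\Oc_{X_0})=\chi(\Oc_X)$, $n_X \mid n_{X_0}$, and $\nu_{r_0}(d) \leq \nu_\infty(d)$.
\end{proof}

Let $f \colon Y \to X$ be a proper morphism with $X$ integral. As in \cite{Deg}, we let $\deg f$ be the Euler characteristic of the structure sheaf of the generic fiber, that is, the generic rank of $f_*[\Oc_Y]$. If $Y$ is integral of the same dimension as $X$, this is the usual degree.

\begin{proposition}
\label{prop:deg}
Let $f \colon Y \to X$ be a morphism of complete varieties, with $X$ integral of dimension $d \geq 1$. Then
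\[
\tau_{d-1,r}\cdot\chi(\Oc_Y) \equiv \deg f\cdot\tau_{d-1,r}\cdot\chi(\Oc_X) \pmod{n_X}.
\]
\end{proposition}
\begin{proof}
The class $f_*[\Oc_Y]-\deg f\cdot[\Oc_X]$ has generic rank zero, hence belongs to $\G(X)_{(d-1)}$. Apply Theorem~\ref{th:index} to it.
\end{proof}

Let $X$ and $Y$ be complete integral varieties of dimension $d$, and $\gamma \in \CH_d(Y \times X)$ a correspondence. The push-forwards of $\gamma$ to $Y$ and to $X$ are multiples of the fundamental classes. We write them as $\mult\gamma\cdot[Y]$ and $\mult{}^t\gamma\cdot[X]$.

\begin{theorem}
\label{th:chi}
Let $X$ and $Y$ be complete integral varieties of dimension $d \geq 1$, over a field of characteristic $p$ and degree of imperfection $r$. For every $\gamma \in \CH_d(Y \times X)$ we have
\[
\mult\gamma\cdot\tau_{d-1,r}\cdot\chi(\Oc_Y) \equiv \mult{}^t\gamma\cdot\tau_{d-1,r}\cdot\chi(\Oc_X) \pmod{\gcd(n_X,n_Y)}.
\]
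\end{theorem}
\begin{proof}
By linearity, let $\gamma$ be the class of an integral closed subscheme $\Gamma$. Proposition~\ref{prop:deg} for the two projections of $\Gamma$ shows that $\tau_{d-1,r}\cdot\chi(\Oc_\Gamma)$ is congruent to the left-hand side modulo $n_Y$, and to the right-hand side modulo $n_X$.
\end{proof}

\begin{corollary}
\label{cor:rat}
Let $f \colon Y \dashrightarrow X$ be a rational map between complete integral varieties of dimension $d \geq 1$. If $Y$ is regular, then
\[
\tau_{d-1,r}\cdot\chi(\Oc_Y) \equiv \deg f\cdot\tau_{d-1,r}\cdot\chi(\Oc_X) \pmod{n_X}.
\]
\end{corollary}
\begin{proof}
By the Lang--Nishimura lemma, $X$ has a $k(y)$-point for each closed point $y$ of $Y$. Hence $n_X \mid n_Y$. Now take for $\gamma$ the closure of the graph of $f$ in Theorem~\ref{th:chi}.
\end{proof}

\section{Optimality}
Let $d \geq 1$. Consider the integers $m$ such that
\[
m\cdot\big(\chi(\Oc_Y)-\deg f\cdot\chi(\Oc_X)\big) \equiv 0 \pmod{n_X}
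\]
for all finite morphisms $f \colon Y \to X$ between smooth, projective, geometrically connected $k$-varieties of dimension $d$. They form an ideal, which contains $\tau_{d-1,r}$ by Proposition~\ref{prop:deg}. We denote its positive generator by $\mu_d(k)$.

\begin{lemma}
\label{lemm:SB}
Let $A_1,\ldots,A_s$ be central simple $k$-algebras of degrees $e_1,\ldots,e_s$, whose tensor product is a division algebra. Let $Z$ be the product of their Severi--Brauer varieties. Then $e_1\cdots e_s$ divides $n_Z$. It also divides $\mu_d(k)$ if $\sum_j(e_j-1) \leq d-1$.
\end{lemma}
\begin{proof}
The residue field at a closed point of $Z$ splits the tensor product, so its degree is divisible by $e_1\cdots e_s$. For the second statement let $X=Y=Z \times \Pp^{d-1-\dim Z}\times\Pp^1$, and let $f$ be induced by an endomorphism of degree two of the last factor. Then $\chi(\Oc_Y)-\deg f\cdot\chi(\Oc_X)=-1$. Hence $n_X=n_Z$ divides $\mu_d(k)$.
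\end{proof}

The next lemma is proved by a classical construction of division algebras; we include the argument for completeness.

\begin{lemma}
\label{lemm:division}
Assume that $k$ is finitely generated, and let $e_1,\ldots,e_r$ be positive integers. Then there are central simple $k$-algebras of degrees $e_1,\ldots,e_r$ whose tensor product is a division algebra.
\end{lemma}
\begin{proof}
We may assume that $r \geq 1$. Let $t$ be a member of a separating transcendence basis of $k/\Ff_p$, and $K=\Ff_p(t)$. Then $k$ is the function field of a smooth $K$-variety of dimension $r-1$. Choose a closed point of this variety whose residue field $K'$ is separable over $K$, and a regular system of parameters $u_2,\ldots,u_r \in k$ at this point. Completing, we obtain a $K$-embedding
\[
k \subset \Omega=K'((u_2))\cdots((u_r)).
\]

Let $v_1,\ldots,v_r$ be distinct places of $K$ which split completely in $K'$. The Grunwald--Wang theorem \cite[Chapter~X]{AT} has no exceptional case for function fields. So for $2 \leq j \leq r$ there is a cyclic extension $L_j/K$ of degree $e_j$, in which $v_j$ is inert and the $v_l$ with $l \neq j$ split completely. By induction on $j$, the ring $K' \otimes_K L_2 \otimes_K \cdots \otimes_K L_j$ is a field. Indeed the previous field embeds in the completion $K_{v_j}$, and $K_{v_j}\otimes_K L_j$ is a field. Let $L$ be the field obtained for $j=r$ (and $L=K'$ if $r=1$). It embeds in $K_{v_1}$.

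Let $D$ be the central division $K$-algebra with invariants $1/e_1$ at $v_1$, $-1/e_1$ at one other place, and zero elsewhere. It has degree $e_1$, and remains a division algebra over $K_{v_1}$, hence over $L$. We put $A_1=D \otimes_K k$. For $j \geq 2$ we let $A_j$ be the cyclic $k$-algebra defined by $L_j/K$, a generator of its Galois group, and the element $u_j$.

Recall the following formula (see \cite[Theorem~5.15]{JW}). If $B$ is a central simple algebra over a field $E$, and $C$ is the cyclic $E((u))$-algebra defined by a cyclic extension $E'/E$ and the element $u$, then $\ind(B \otimes_E C)=[E':E]\cdot\ind(B \otimes_E E')$. Using it for $u_r,\ldots,u_2$ in turn, we find that the index of $A_1 \otimes \cdots \otimes A_r$ over $\Omega$ is
\[
e_r\cdots e_2\cdot\ind(D\otimes_K L)=e_1\cdots e_r. \qedhere
\]
\end{proof}

\begin{theorem}
\label{th:opt}
\begin{enumerate}[(i)]
\item If $k$ is finitely generated, of transcendence degree $r$ over $\Ff_p$, then $v_p(\mu_d(k))=\nu_r(d-1)$ for all $d \geq 1$.
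\item For each $r \in \Nn\cup\{\infty\}$, there is a field $k$ of characteristic $p$ and degree of imperfection $r$ such that $\mu_d(k)=\tau_{d-1,r}$ for all $d \geq 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We know that $\mu_d(k)$ divides $\tau_{d-1,r}$. For (i), choose $a_1,\ldots,a_r$ realizing the maximum $\nu_r(d-1)$, and apply Lemmas~\ref{lemm:division} and~\ref{lemm:SB} with $e_j=p^{a_j}$.

For (ii), let $k_0$ be the perfect closure of the rational function field $\Ff_p(x_1,x_2,\ldots)$, and let $k$ be obtained by adjoining $r$ variables $t_1,t_2,\ldots$ to $k_0$. These variables form a $p$-basis of $k$. Choose a finite sequence $a_1,\ldots,a_s$, with $s \leq r$, realizing the maximum $\nu_r(d-1)$. Lemma~\ref{lemm:division} provides algebras of degrees $p^{a_j}$ over $\Ff_p(t_1,\ldots,t_s)$. Their tensor product remains a division algebra over $k$, which is a directed union of purely transcendental extensions of this field. By Lemma~\ref{lemm:SB}, $p^{\nu_r(d-1)}$ divides $\mu_d(k)$.

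Let now $\ell \neq p$ be a prime, and $s=[(d-1)/(\ell-1)]$. Lemma~\ref{lemm:division} provides $s$ algebras of degree $\ell$ over $\Ff_p(x_1,\ldots,x_s)$. Their tensor product remains a division algebra over $k$, which is purely inseparable over a purely transcendental extension of this field. So $\ell^s$ divides $\mu_d(k)$.
\end{proof}

\section{Remarks and consequences}
\subsection{Size of the multiplier}
Let $1 \leq r<\infty$. We have $\nu_1(n)=[\log_p(n+1)]$. In general, the inequality between arithmetic and geometric means, applied to the numbers $p^{a_j}$, gives
\begin{equation}
\label{eq:size}
p^{\nu_r(n)} \leq (1+n/r)^r.
\end{equation}
Taking all $a_j$ equal shows that $p^{\nu_r(n)}>p^{-r}(1+n/r)^r$.

The equality $\nu_r(n)=[n/(p-1)]$ holds if and only if $n<(r+1)(p-1)$. Indeed, under this condition one can take all $a_j \leq 1$. Conversely, if the equality holds and $[n/(p-1)]>r$, then some $a_j$ in an optimal sequence is $\geq 2$. For this index $p^{a_j}-1 \geq (a_j+1)(p-1)$, whence $n \geq (\nu_r(n)+1)(p-1)$, a contradiction.

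\subsection{Incompressibility}
Let $X$ be a complete integral variety of dimension $d \geq 1$ such that
\[
v_p(n_X)>v_p(\chi(\Oc_X))+\nu_r(d-1).
\]
By Theorem~\ref{th:chi}, we have $\mult\gamma \equiv \mult{}^t\gamma \pmod p$ for all $\gamma \in \CH_d(X \times X)$. In particular every rational map $X \dashrightarrow X$ is dominant. When $r=1$, this applies to any $X$ of dimension $p^a-1$ such that $p^a \mid n_X$ and $p \nmid \chi(\Oc_X)$. (For Severi--Brauer varieties the conclusion is a theorem of Karpenko \cite{Kar}.) For $a \geq 2$, the $p$-primary part of \eqref{eq:old} is empty for such a variety, since $v_p(n_X)=a \leq v_p(\tau_{d-1})$ by Theorem~\ref{th:index}.

One also obtains lower bounds on dimensions. Let $Y \dashrightarrow X$ be a rational map of complete integral varieties, with $Y$ regular and $\chi(\Oc_Y)$ prime to $p$. By \cite[Proposition~8]{Kol}, the integer $\chi(\Oc_Y)$ belongs to $\chi(\G(X))$. If $1 \leq r<\infty$ and $v=v_p(n_X)$, then Theorem~\ref{th:index} and \eqref{eq:size} yield
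\[
\dim X \geq r\cdot(p^{v/r}-1).
\]
The bound given by the Todd numbers is $v\cdot(p-1)$.

\subsection{Other characteristic numbers}
Let $P$ be a rational linear combination of Chern numbers in dimension $d\geq 1$, which takes integer values on smooth complex projective varieties. By the Hattori--Stong theorem (see \cite[Section~5]{ELW}), there is a virtual representation $\rho$ of $\mathrm{GL}_d$ such that $P(X)=\chi(\rho(T_X))$ for all smooth connected projective varieties $X$ of dimension $d$. If $m$ is the virtual dimension of $\rho$, then $\rho(T_X)-m\cdot[\Oc_X]$ lies in $\G(X)_{(d-1)}$. Theorem~\ref{th:index} and Corollary~\ref{cor:rat} thus give
\[
\tau_{d-1,r}\cdot\big(P(Y)-\deg f\cdot P(X)\big) \equiv 0 \pmod{n_X}
\]
for every rational map $f \colon Y \dashrightarrow X$ between such varieties.

\subsection{Denominators of the Chern character}
With $\tau_{d-i}$ in place of $\tau_{d-i,r+i}$, the first assertion below is the conjecture of \cite{Int}, which is proved there for $d-i<p(p-1)$.

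\begin{proposition}
\label{prop:ch}
Let $0 \leq i \leq d$. For every variety $X$ and every $x \in \G(X)_{(d)}$, the element $\tau_{d-i,r+i}\cdot\ch_i(x)$ lies in the image of $\CH_i(X) \to \CH_i(X)_{\Qq}$. If $k$ is finitely generated, the exponent $\nu_{r+i}(d-i)$ of $p$ in this statement cannot be lowered.
\end{proposition}
\begin{proof}
By \S\ref{sect:filt} we may assume that $X$ is quasi-projective of dimension $\leq d$ and that $x=[\Oc_X]$. By Lemma~\ref{lemm:ell} it suffices to work at $p$. Embed $X$ as a closed subscheme of an open subscheme $M$ of a projective space. If $E_\bullet$ is a finite locally free resolution on $M$ of a coherent $\Oc_X$-module $\Fc$, then by \cite[Theorem~18.3 and Example~18.3.12]{Ful}
\[
\ch[\Fc]=\ch_X^M(E_\bullet) \cap \ch[\Oc_M], \qquad \ch[\Oc_M]=\Td(T_M) \cap [M].
\]
These formulas show that $\ch$ commutes with extensions of the base field. As in the proof of Theorem~\ref{th:index}, we may therefore assume that $r$ is finite.

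The formulas remain valid if the $k$-structure is changed by composing with the Frobenius endomorphism of $\Spec k$. Indeed the latter is a finite local complete intersection morphism, whose virtual tangent bundle vanishes in $K_0(\Spec k)=\Zz$. Hence $\ch$ commutes with $F_*$ (this is well known, compare \cite{Kur}). By \eqref{eq:prank}, the map $F_*$ is multiplication by $p^{r+i}$ on $\CH_i(X)$. Finally $\ch_i$ vanishes on $\G(X)_{(i-1)}$, and sends $[\Oc_Z]$ to $[Z]$ when $Z$ is integral of dimension $i$. The first assertion now follows from Proposition~\ref{prop:lambda}, with $\lambda=\ch_i$ and $A$ the image of $\CH_i(X)\otimes\Zz_{(p)}$.

Let $k$ be finitely generated, and choose $a_1,\ldots,a_{r+i}$ realizing the maximum $\nu_{r+i}(d-i)$. Let $Z$ be the variety given by Lemmas~\ref{lemm:division} and~\ref{lemm:SB} for the degrees $p^{a_{i+1}},\ldots,p^{a_{i+r}}$, and put
\[
X=\Pp^{p^{a_1}}\times\cdots\times\Pp^{p^{a_i}}\times Z.
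\]
Then $\dim X \leq d$. Let $h_1,\ldots,h_i$ be the hyperplane classes. By the Riemann--Roch theorem, the degree of $h_1\cdots h_i\cdot\ch_i[\Oc_X]$ is the coefficient of $n_1\cdots n_i$ in the polynomial $\chi(\Oc_X(n_1,\ldots,n_i))$. This coefficient is
\[
\prod_{j=1}^i \Big(1+\frac12+\cdots+\frac1{p^{a_j}}\Big),
\]
and has $p$-adic valuation $-(a_1+\cdots+a_i)$. The degree of any zero-cycle on $X$ is divisible by $p^{a_{i+1}+\cdots+a_{i+r}}$. So if $m\cdot\ch_i[\Oc_X]$ comes from $\CH_i(X)$, then $v_p(m) \geq \nu_{r+i}(d-i)$.
\end{proof}

\subsection{The optimal multiplier over a given field}
Theorem~\ref{th:opt} does not compute $\mu_d(k)$ for every individual field, and this integer is not a function of $p$, $r$ and $d$ alone. For example $\mu_d(k)=1$ when $k$ is separably closed. When $k$ is finitely generated and $\ell \neq p$, Lemmas~\ref{lemm:SB} and~\ref{lemm:division} show that $v_\ell(\mu_d(k))$ lies between the analogue of $\nu_r(d-1)$ for the prime $\ell$ and $[(d-1)/(\ell-1)]$. These bounds agree when $d \leq (r+1)(\ell-1)$. We do not know the exact value for larger $d$.

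\end{document}
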